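\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}
\title[The regularity of two ternary quadratic forms]{The regularity of two ternary quadratic forms of Jagy, Kaplansky and Schiemann}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive-definite quadratic form is regular if congruences are the only obstruction to representing a positive integer by it. Fourteen of the 913 ternary forms listed by Jagy, Kaplansky and Schiemann have been known to be regular only under the generalized Riemann hypothesis. In this article, we remove that hypothesis for two of them, using the recent zero-free half-plane $\operatorname{Re}s>7/8$ for Dirichlet $L$-functions.
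\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a positive-definite quadratic form with integer coefficients and let $n$ be a positive integer. If the equation
\begin{equation}\label{eq1}
f(x_1,\dots,x_k)=n
\end{equation}
has an integer solution, then it is solvable modulo every positive integer. Dickson \cite{D} called $f$ {\it regular} when this necessary condition is sufficient for every $n$.

The regular diagonal forms are known: see Jones and Pall \cite{JP} for rank 3 and M. Kim \cite{K} for higher ranks. For general ternary forms the classification is unfinished. Watson \cite{W} proved that there are only finitely many primitive regular ones. Jagy, Kaplansky and Schiemann \cite{JKS} showed that they all occur in a list of 913 forms, of which 22 were left unproved. Oh \cite{Oh} settled eight of these by moving representations between the classes of a genus with rational isometries. Lemke Oliver \cite{LO}, building on Ono and Soundararajan \cite{OS}, settled the other fourteen under the generalized Riemann hypothesis for Dirichlet and modular $L$-functions. Without that hypothesis, the theorem of Duke and Schulze-Pillot \cite{DSP} deals only with sufficiently large $n$.

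In the present paper, we prove the regularity of two of the fourteen forms, namely
\begin{align*}
f_1&=2x^2+5y^2+11z^2+2yz+2xz+xy,\\
f_2&=5x^2+8y^2+11z^2-4yz+xz+2xy,
\end{align*}
of discriminants 405 and 1620 (Theorem \ref{thmmain}). This raises the number of forms in the list proved to be regular from 899 to 901. The other twelve remain open. As far as we know, this is the first time that analytic estimates have proved the regularity of a ternary form without the generalized Riemann hypothesis.

Besides classical theorems, we use the following two results.
\begin{enumerate}
\item[(Z)] No Dirichlet $L$-function, including $\zeta(s)$, vanishes in $\operatorname{Re}s>7/8$ \cite{OAI}.
\item[(C)] The form $f_1$ represents every locally represented positive integer up to $2\cdot10^6$. This was checked by computer in \cite{JKS}.
\end{enumerate}
We point out that \cite{OAI} is a recent preprint. We need (Z) only for the zeta functions of imaginary quadratic fields.

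Suppose that $n$ is an exception for $f_1$. We show that all representations of $n$ by a certain lattice of class number one lie in one of 27 residue classes. This confines them to few residue classes at every prime which splits in $\q(\sqrt{-5n})$, as in Linnik's ergodic method \cite{Li}; we follow the formulation of that method by Ellenberg, Michel and Venkatesh \cite{EMV}. For large $n$, we get a contradiction from Gallagher's larger sieve \cite{G}. For the other $n>2\cdot10^6$, we count pairs of representations, as in Linnik's basic lemma, and bound the count by the integral formula behind Hecke's lower bound for class numbers. No subconvexity estimate is used, and this is why the argument reaches the range of (C).

We use the language of lattices as in \cite{Ki} and \cite{OM}, except that we require only $Q(N)\subseteq\z$ for a lattice $N$. We call $Q(v)$ the {\it norm} of $v$. The number of representations of $m$ as a sum of two squares is $r_2(m)$, which is $0$ for $m\notin\z$. Prime factors are always counted with multiplicity.

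\section{A lattice of class number one}

Let $V=\q^3$ with $Q(w,x,y)=5w^2+3x^2+3y^2$, and put
\begin{align*}
M&=\{(w,x,y)\in V: 2w,\ w-x,\ y\in\z\},\\
L&=\{(w,x,y)\in M: w+x+y\equiv0\Mod3\},\\
L'&=\{(w,x,y)\in L: y\equiv2w\Mod2\}.
\end{align*}
The basis $(\frac12,-\frac12,0)$, $(\frac12,\frac12,-1)$, $(1,1,1)$ of $L$ gives $f_1$. The basis $(\frac12,\frac12,-1)$, $(1,-1,0)$, $(\frac12,\frac32,1)$ of $L'$ gives $f_2$. The lattice $M$ gives the form $2a^2+ab+2b^2+3c^2$, and $O(M)$ consists of the eight sign changes. Its genus has mass $1/8$, so its class number is one. Note that $M_3\simeq\langle5,3,3\rangle$ is maximal and anisotropic, and that $Q(M_p)=\z_p$ for $p\ne3$.

We call $v=(w,x,y)\in M$ {\it good} if a sign change carries it into $L$. If $Q(v)\not\equiv3\Mod9$, then $v$ is good unless $w\not\equiv0$ and $x\equiv y\equiv0\Mod3$. We will use the isometry
$$
\rho(w,x,y)=\left(\frac{w-3x}4,\ \frac{5w+x}4,\ y\right).
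$$
If $v\in M$ and $w+x$ is even, then $\rho(v)\in M$.

\begin{lem}\label{lemred}
If every squarefree positive integer $n\equiv2\Mod3$ is the norm of a good vector, then $L$ and $L'$ are regular.
\end{lem}

\begin{proof}
Let $n$ be locally represented by $L$. Then $M$ represents $n$, and $n\not\equiv1\Mod3$. Also $n\not\equiv3\Mod9$, because a vector of $L_3$ with $3\mid w$ has norm $6x^2$ modulo 9. If $3\mid n$, every vector of $M$ of norm $n$ is good. Otherwise, apply the hypothesis to the squarefree part of $n$. Thus $L$ is regular.

Let $n$ be locally represented by $L'$, so that $n\not\equiv2\Mod4$. If $4\mid n$, then $L$ represents $n/4$, and $2L\subseteq L'$. Let $n$ be odd, and let $v=(w,x,y)\in L-L'$ have norm $n$. Then $y$ is odd, and $w,x$ are integers of the same parity. If they are even, a sign change carries $(w,y,x)$ into $L'$. Suppose they are odd. By interchanging $x,y$ and changing a sign, we may assume that $w+x\equiv2\Mod4$, and that $3\nmid y$ if $3\nmid n$. Then a sign change carries $\rho(v)$ into $L'$.
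\end{proof}

From now on, we assume that {\it $n\equiv2\Mod3$ is a squarefree positive integer which is not the norm of a good vector}, and seek a contradiction. Since $n$ is locally represented by $L$, we have $n>2\cdot10^6$ by (C).

\begin{lem}\label{lembad}
Every $(w,x,y)\in M$ of norm $n$ has integer coordinates, and
$$
x\equiv y\equiv0\Mod3,\qquad x\equiv y\not\equiv w\Mod2.
$$
Furthermore, $n\equiv1,2\Mod4$ and $5\nmid n$.
\end{lem}

\begin{proof}
Since the vector is not good, $w\not\equiv0$ and $x\equiv y\equiv0\Mod3$. If $w\pm x$ were even, then $\rho(w,\pm x,y)$ would be good. Hence $w+x$ and $w-x$ are odd, and $w,x\in\z$. The same argument applies to $(w,y,x)$. This gives the congruences.

Suppose $5\mid n$. After a sign change, $x+yi=(1+2i)(a+bi)$ with $a,b\in3\z$. Put $a'=(w-a)/2$. Then $((w+3a)/2,\ a'-2b,\ 2a'+b)$ is a good vector of norm $n$, which is absurd.
\end{proof}

Thus $K=\q(\sqrt{-5n})$ has discriminant $-\Delta=-20n$. The primes 2 and 5 ramify in $K$, and 3 is inert. Let $\chi$ be the character and $h$ the class number of $K$, and let $r(m)$ be the number of ideals of norm $m$. Put
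$$
X=\{v=(w,x,y)\in M: Q(v)=n,\ w\equiv1\Mod3\}.
$$
The local densities of $M$ at $n$ are $\frac34,2,\frac45$ at $p=2,3,5$, and $(1-p^{-2})/(1-\chi(p)/p)$ at $p\ge7$. By Siegel's formula, $M$ has
$$
\frac{4\pi\sqrt n}{\sqrt{45}}\cdot\frac{15L(1,\chi)}{\pi^2}=2h
$$
vectors of norm $n$. Hence $|X|=h$. By Lemma \ref{lembad}, the coordinate $w$ is constant modulo 54 on $X$, and $x,y$ are constant modulo 6. So for distinct $v,v'\in X$ there are positive integers $t=t(v,v')$ and $t'$ with
\begin{equation}\label{eqt}
Q(v-v')=108t,\qquad Q(v+v')=4t',\qquad 27t+t'=n.
\end{equation}

\section{Neighbors and pairs of representations}

Let $\mathcal G$ be the set of lattices on $V$ in the genus of $M$. For $p\neq3,5$, we identify $(V_p,5Q)$ with the space of $2\times2$ matrices of trace zero, equipped with the determinant. The lattices $N_p$ with $N\in\mathcal G$ are then the vertices of the tree of $PGL_2(\q_p)=SO(V_p)$, and $p$-neighbors are adjacent vertices (see \cite{EMV} or \cite[Chapter 23]{V}).

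A {\it marking} of $N\in\mathcal G$ is a pair of classes $\pm v+6N$ such that $Q(v)\equiv n\Mod6$ and $v$ is not in the radical of the bilinear form $Q(v+v')-Q(v)-Q(v')$ on $N/2N$. There are nine choices at 3 and three at 2, so there are 27 markings. The vectors of $X$ all give the same marking $*$ of $M$, which is fixed by $O(M)$. Since $M$ has class number one,
\begin{equation}\label{eqkey}
(N,\pm v+6N)\simeq(M,*)\quad\text{whenever $v\in N\in\mathcal G$ and $Q(v)=n$}.
\end{equation}
For $p\ge7$, a $p$-neighbor of a marked lattice inherits the marking. Let $T_p$ be the number of $p$-neighbors of $(M,*)$ which are isometric to $(M,*)$.

\begin{lem}\label{lemT}
For every prime $p\ge7$, we have
\begin{enumerate}[(i)]
\item $T_p\le(p+1+52\sqrt p)/27$,
\item $T_p\le1+\left(\frac{-1}p\right)+\sum_{0<w<p}r_2\big((p^2-w^2)/540\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The group $\prod_qSO(M_q)$ is transitive on the markings of $M$. Indeed, $SO(M_2)=PGL_2(\z_2)$ permutes the three choices at 2 transitively. If $v,v'\in M_3$ have the same unit norm, then one of $v\pm v'$ has unit norm, and its reflection takes $v$ to $\mp v'$.

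So the classes of marked lattices form the double coset space of $SO(V)$ attached to a subgroup $U$ of index 27 in $\prod_qSO(M_q)$. The class of $(M,*)$ has measure $1/27$ for the natural probability measure. As 27 is odd, the two groups have the same spinor norms. Hence a function on this space which factors through the spinor norm is constant.

The $p$-neighbor operator is self-adjoint and acts on the constants by $p+1$. By the Jacquet--Langlands correspondence, its other eigenvalues are Hecke eigenvalues of cusp forms of weight 2 and level prime to $p$. Their absolute values are at most $2\sqrt p$ by the theorem of Eichler and Shimura. Applying this to the characteristic function of $(M,*)$ gives $T_p\le\frac1{27}(p+1)+\frac{26}{27}\cdot2\sqrt p$.

(ii) Let $\sigma$ be an isometry from $(M,*)$ to a $p$-neighbor $(N,*)$, and put $e=(1,0,0)$. Then $\sigma\in O(M_q)$ for $q=2,3,5$. Since $\sigma$ preserves the marking and the radical modulo 2, we have $\sigma e\equiv\pm e\Mod{3M_3}$ and $\sigma e\equiv e\Mod{2M_2}$. Moreover, $\sigma$ preserves the radical modulo 5, which is spanned by $e$. As $p\sigma e\in M$ has norm $5p^2\equiv1\Mod4$, it follows that
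$$
p\sigma e=(w,30a,30b),\qquad p^2-w^2=540(a^2+b^2)
$$
for some $w,a,b\in\z$. We may assume $w>0$. If $w=p$, then $e\in N$, and there are $1+\left(\frac{-1}p\right)$ such neighbors. Otherwise $\sigma e\notin M$, and this vector determines $N$.
\end{proof}

The sum in (ii) equals $\frac14\sum r_2(a)r_2(b)$, taken over the positive solutions of $p=5a+27b$ and of $p=a+135b$. Evaluating it for $p<701$ gives Table \ref{tableT}.

\begin{table}[ht]
\caption{Upper bounds for $T_p$}\label{tableT}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$p$&$7,11,19,23,31$&$13,17,29$&$<79$&$<139$&$<191$&$<283$&$<401$&$<701$\\
\hline
$T_p\le$&0&2&6&10&14&22&34&46\\
\hline
\end{tabular}
\end{table}

From the table, and from (i) for $p\ge701$, we obtain
\begin{equation}\label{eqT}
T_p\le\begin{cases}p/6.16&\text{for all }p\ge7,\\
p^{7/8}/4&\text{if }7\le p\le3\cdot10^6\text{ and }p\ne37,\\
p/26&\text{if }p>3\cdot10^6.\end{cases}
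\end{equation}

A vector $v$ of norm $n$ satisfies $v^2=-5n$ as a matrix. The vertices containing $v$ therefore form a single vertex, an edge, or an infinite line, according as $p$ is inert, ramified, or split in $K$. For each split $p$, we fix $s_p\in\z_p$ with $s_p^2=-5n$, and orient the line toward the $s_p$-eigenspace of $v$.

Call a positive integer $a$ {\it admissible} if its prime factors are at least 7 and not inert, and no ramified prime divides it twice. For $v\in N\in\mathcal G$ of norm $n$, the {\it $a$-direction} of $v$ at $N$ consists of one path for each $p^e\,\|\,a$: the path of length $e$ from $N_p$ along the edge or the oriented line of $v$. Put
$$
\nu(a)=\prod_{p^e\|a}T_p(T_p-1)^{e-1}.
$$
Let $p_1\le p_2\le\cdots$ be the primes such that $p_1\cdots p_j$ is the least admissible integer with $j$ prime factors. Let $\Omega$ be the greatest $j$ with $p_1\cdots p_j\le n$.

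\begin{lem}\label{lemdir}
Let $a$ be admissible.
\begin{enumerate}[(i)]
\item The vectors of $X$ have at most $\nu(a)$ different $a$-directions at $M$.
\item If distinct $v,v'\in X$ have the same $a$-direction at $M$, then $a\mid t(v,v')$.
\item We have $p_1\ge13$, $p_2\ge17$, $p_3\ge29$ and $p_4\ge37$.
\end{enumerate}
\end{lem}

\begin{proof}
The paths do not backtrack, and by \eqref{eqkey} every lattice on them is isometric to $(M,*)$. This gives (i). If $v,v'$ have the same path of length $e$ at $p$, then they have a common primitive eigenvector modulo $p^e$ with the same eigenvalue. Hence $p^e\mid\det(v-v')$, which gives (ii).

By (i), a prime with $T_p=0$ is inert. If a split prime had $T_p\le2$, then $\nu(p^e)\le2$ for all $e$. This contradicts (ii) for large $e$, since sign changes and interchange of $x,y$ show that $|X|\ge4$. Now (iii) follows from Table \ref{tableT}.
\end{proof}

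Let $\psi(m)$ be the Hilbert symbol $(m,-5n)_5$.

\begin{lem}\label{lempairs}
Let $a$ be admissible and $m\ge1$. At most $2^{\Omega+2}r(m)$ ordered pairs $v,v'\in X$ have the same $a$-direction at $M$ and satisfy $t(v,v')=5am$. All $m$ for which such a pair exists have the same value $\psi(m)$.
\end{lem}

\begin{proof}
Fix such a pair, and let $t,t'$ be as in \eqref{eqt}. The plane spanned by $v,v'$ is isometric to $\langle3t,t'\rangle\simeq\langle n,3ntt'\rangle$. So $3ntt'$ is represented by $v^\perp$. This space is a multiple of the norm form of $K$, and its isometry class does not depend on $v$. Since $t'\equiv n\Mod5$, the last assertion follows. The nonzero values of $v^\perp$ have odd order at 3 and even order at the other inert primes. No inert prime divides both $t$ and $t'$, and $3\nmid t'$. Hence $m$ has even order at all inert primes, and
$$
r(m)=\prod_{p\text{ split}}(\ord_pm+1).
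$$

The group $SO(V)$ is simply transitive on the pairs with the Gram matrix of $(v,v')$, and it respects directions. Also $|SO(M)|=4$, and some element of $SO(M)$ takes $X$ to $-X$. So the number of pairs in question is at most twice the number of $N\in\mathcal G$ which contain $v,v'$ and at which their $a$-directions agree. The latter number is a product of local counts $c_p$.

We have $c_2\le2$ since 2 ramifies, and $c_3=1$ since $M_3$ is the only maximal lattice on $V_3$. Likewise $c_5=1$, because $v$ splits $N_5$ and its complement is the maximal lattice on an anisotropic plane. If $p\ge7$ is inert, then $c_p=1$. If $p\ge7$ ramifies, then $c_p\le2$. If moreover $p\nmid t'$, then $v\pm v'$ are orthogonal vectors of unit norm, so $c_p=1$.

Finally, let $p$ split. We may write
$$
v=\begin{pmatrix}s_p&0\\0&-s_p\end{pmatrix},\qquad v'=\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix}.
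$$
Then $\det(v-v')\det(v+v')=4s_p^2\beta\gamma$. So the vertices containing both vectors form a segment of $\ord_p(tt')+1$ vertices. The directions cannot agree at the last $\ord_pa$ of them. Hence
$$
c_p\le\ord_pm+\ord_pt'+1\le(\ord_pm+1)2^{\ord_pt'}.
$$
The greatest admissible divisor of $t'$ has at most $\Omega$ prime factors. Therefore $2\prod_pc_p\le4\cdot2^\Omega r(m)$.
\end{proof}

\section{Class numbers and split primes}

Put $\lambda=\log\Delta$ and $h_0=0.64\,n^{7/16}$. For an ideal $\mathfrak b$ of $K$, put $\xi_{\mathfrak b}=2\pi N\mathfrak b/\sqrt\Delta$. The map $\mathfrak b\mapsto\psi(N\mathfrak b)$ is a character of the class group, and $\psi(2)=-1$. Fix either sign, let $\mathcal C$ be the set of nonzero integral ideals on which the character has that sign, and put
$$
\theta(\tau)=\sum_{\mathfrak b\in\mathcal C}e^{-\tau\xi_{\mathfrak b}}.
$$

\begin{lem}\label{lemh}
\begin{enumerate}[(i)]
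\item We have $h\ge h_0$. If $n\ge10^{11}$ and $\lambda\le47$, then $h\ge0.076\sqrt n$. If $\lambda\ge47$, then $h\ge0.69\sqrt\Delta/\lambda$.
\item We have $4\theta(\tau)\le Ah-Bh_0$ for each column of Table \ref{tableAB}.
\end{enumerate}
\end{lem}

\begin{table}[ht]
\caption{The constants $A$ and $B$}\label{tableAB}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\tau$&$1/16$&$1/4$&$4$&$16$&$16$ (if $n\ge10^{11}$)\\
\hline
$A$&20.25&8.056&1.264&0.328&0.328\\
\hline
$B$&0&4.16&1.04&0.216&0.312\\
\hline
\end{tabular}
\end{table}

\begin{proof}
(i) Let $7/8\le s<1$, and put $\delta=1-s$ and $R=\sqrt\Delta/2\pi$. Hecke's formula \cite[Chapter XIII]{La} reads
$$
R^s\Gamma(s)\zeta_K(s)=-\frac h{2s\delta}+\sum_{\mathfrak b}\phi_s(\xi_{\mathfrak b}),\qquad
\phi_s(\xi)=\int_1^\infty e^{-\xi t}(t^{s-1}+t^{-s})\,dt.
$$
By (Z), we have $\zeta_K(s)\le0$. Hence
\begin{equation}\label{eqHecke}
\sum_{\mathfrak b}\phi_s(\xi_{\mathfrak b})\le\frac h{2s\delta}.
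\end{equation}
Let $\mathcal T$ be the set of ideals $k\mathfrak g$, where $k$ is a positive integer and $N\mathfrak g\mid10$. Put $\omega(\xi)=\sum_{k\ge1}e^{-\xi k^2}-\frac12\sqrt{\pi/\xi}$, which is negative. Then
\begin{align*}
\sum_{k\ge1}\phi_s(\xi k^2)&=\Gamma(s)\zeta(2s)\xi^{-s}-\int_0^1\omega(\xi t)t^{s-1}dt+\int_1^\infty\omega(\xi t)t^{-s}dt\\
&\ge\Gamma(s)\zeta(2s)\xi^{-s}+\Gamma(\delta)\zeta(2\delta)\xi^{-\delta},
\end{align*}
where we dropped the first integral and extended the second to $(0,\infty)$. Thus
\begin{equation}\label{eqtriv}
\sum_{\mathfrak b\in\mathcal T}\phi_s(\xi_{\mathfrak b})\ge\Gamma(s)\zeta(2s)(1+2^{-s})(1+5^{-s})R^s-4\Gamma(\delta)|\zeta(2\delta)|R^\delta.
\end{equation}
For $\delta=1/8$, the right side multiplied by $2s\delta$ is at least
$$
0.667\,n^{7/16}-5.2\,n^{1/16}\ge h_0.
$$
For $\delta=1/20$ and $\lambda\le47$, this product is at least $0.0762\sqrt n-18$. For $\delta=2/\lambda$ and $\lambda\ge47$, it is at least $0.693\sqrt\Delta/\lambda-18$. With \eqref{eqHecke}, this gives (i).

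(ii) Put $\Phi(\xi)=\phi_{7/8}(\xi)+\phi_{7/8}(2\xi)$. Multiplication by the prime above 2 maps $\mathcal C-\mathcal T$ injectively into the complement of $\mathcal C\cup\mathcal T$. So \eqref{eqHecke} and \eqref{eqtriv} give
$$
\sum_{\mathfrak b\in\mathcal C-\mathcal T}\Phi(\xi_{\mathfrak b})\le\frac{32}7(h-h_0).
$$
The function $e^{\tau\xi}\Phi(\xi)$ is convex in $\xi$. For $\tau=4$, its values at $0.25$, $0.3$, $0.35$ round to $14.96$, $14.77$, $14.91$, so it always exceeds $14.5$. For $\tau=16$, its values at $0.0375$, $0.05$, $0.0625$, $0.075$ round to $60.9$, $58.0$, $58.3$, $60.5$, so it always exceeds $56$.

The set $\mathcal C$ contains just one of the ideals of norms $1,2$, and just one of those of norms $5,10$. Since $\omega<0$, the ideals of $\mathcal T$ contribute at most $(1+5^{-1/2})\Delta^{1/4}/\sqrt{8\tau}$ to $\theta(\tau)$. Therefore
$$
\theta(4)\le0.316(h-h_0)+0.542\,n^{1/4},\qquad\theta(16)\le0.082(h-h_0)+0.271\,n^{1/4}.
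$$
We have $n^{1/4}\le0.103h_0$, and $n^{1/4}\le0.014h_0$ if $n\ge10^{11}$. This gives the last three columns. The first two follow from the theta transformation formula for the $h/2$ classes in $\mathcal C$, which is $\theta(1/\tau)=\tau\theta(\tau)+(\tau-1)h/4$.
\end{proof}

Define
$$
W(z)=\begin{cases}(6z-4)e^{11z/8}&\text{if }2/3\le z\le1,\\(4-2z)e^{11z/8}&\text{if }1\le z\le2,\\0&\text{otherwise}.\end{cases}
$$

\begin{lem}\label{lemsplit}
If $\lambda\ge47$ and $b=0.24\lambda$, then
$$
\sum_{p\ \mathrm{split}}\frac{2\log p}p\,W\!\left(\frac{\log p}b\right)\ge0.41\lambda.
$$
\end{lem}

\begin{proof}
Let $P$ be the even function which equals $1-3x/(2b)$ on $[0,b]$, equals $x/(2b)-1$ on $[b,2b]$, and vanishes for $x\ge2b$. It is a positive multiple of the autocorrelation of the sign function on $[-b,b]$, so its Fourier transform is nonnegative. Put $\delta=11/(8b)<1/8$ and $F(x)=P(x)/\cosh((\frac12-\delta)x)$. The real part of
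$$
\widehat F(s)=\int_{-\infty}^\infty F(x)e^{(s-1/2)x}dx
$$
is nonnegative on the boundary of the strip $\delta\le\operatorname{Re}s\le1-\delta$, and hence inside it. By (Z), the strip contains all nontrivial zeros of $\zeta_K$. We drop the sum of $\widehat F$ over these zeros from Weil's explicit formula (see \cite[\S2]{Od}) and obtain
\begin{multline}\label{eqWeil}
-2\sum_{\mathfrak p}\sum_{j\ge1}\frac{\log N\mathfrak p}{N\mathfrak p^{j/2}}F(j\log N\mathfrak p)\ge-4\int_0^\infty F(x)\cosh\frac x2\,dx-\lambda\\
+2(\gamma+\log8\pi)-\int_0^\infty\frac{1-F(x)}{\sinh(x/2)}\,dx,
\end{multline}
where $\gamma$ is Euler's constant.

Since $1-F(x)\le1-1/\cosh(x/2)+3x/(2b)$, the last integral is at most $2\log2+3\pi^2/(2b)$. So the second line of \eqref{eqWeil} exceeds $4.8$. The ratio $\cosh(x/2)/\cosh((\frac12-\delta)x)$ lies between $e^{\delta x}(1-e^{-3x/4})$ and $e^{\delta x}$, and $P(x)\ge0$ for $0\le x\le7.5$. Hence, with $\beta=11/8$, the first term on the right is at least
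$$
-4\int_0^\infty P(x)e^{\delta x}dx-0.1=b\left(\frac4\beta+\frac{2(e^\beta-1)(e^\beta-3)}{\beta^2}\right)-0.1\ge1.414\lambda-0.1.
$$

On the left, a term can be positive only if $N\mathfrak p^j>1800$. Such a term is at most
$$
\frac{\log N\mathfrak p}{N\mathfrak p^j}\,W\!\left(\frac{j\log N\mathfrak p}b\right)\le\frac{2\log N\mathfrak p}{N\mathfrak p^{7j/8}}.
$$
So the ramified primes with $j=1$ contribute at most $0.003\lambda$. The terms for which $N\mathfrak p^j$ is not prime contribute at most $4\sum(\log p)p^{-7i/8}<1$, the sum being over $p^i>1800$ with $i\ge2$. The remaining terms give the lemma.
\end{proof}

\section{The regularity of $f_1$ and $f_2$}

We first apply the larger sieve to $X$.

\begin{prop}\label{proplarge}
We have $\lambda<47$.
\end{prop}

\begin{proof}
Let $p$ split. Each of the two choices of $s_p$ divides $X$ into at most $T_p$ classes according to the $p$-direction. By Cauchy's inequality, at least $h^2/T_p-h$ ordered pairs of distinct vectors lie in a common class, and $p\mid t(v,v')$ for these pairs. If a pair lies in a common class for both choices, then $v\equiv v'\Mod{pM}$ and $p^2\mid t(v,v')$. Summing $\log t(v,v')<\lambda$ over all pairs gives
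$$
\sum_{p\in S}\frac{2\log p}p\left(\frac p{T_p}-\frac ph\right)<\lambda
$$
for every finite set $S$ of split primes.

Suppose $\lambda\ge47$, and put $b=0.24\lambda$. By Lemma \ref{lemsplit}, we get a contradiction once we show that
$$
W(z)\le0.41\left(\frac p{T_p}-\frac ph\right)\quad\text{for split $p=e^{bz}$ with }\tfrac23\le z\le2.
$$
By Lemma \ref{lemh}(i),
$$
\frac ph\le\frac{\lambda e^{-0.02\lambda}}{0.69}\,e^{-b(2-z)}\le26.7\,e^{-11(2-z)}.
$$
On the intervals $[\frac23,0.85]$, $[0.85,0.95]$ and $[0.95,1.6]$, we have $W\le3.6$, $6.3$ and $8.4$, respectively. There $p/h<0.4$, and Lemma \ref{lemT}(i) gives $p/T_p\ge12$, $18$ and $21.6$. On $[1.6,2]$, we have $p/T_p\ge26.7$ and
$$
W(z)\le\min\{31.3(2-z),\ 8.4\}\le10.9\,(1-e^{-11(2-z)}).
$$
The required inequality follows in each case.
\end{proof}

In particular, $n^{1/16}<15.7$ and $n^{1/3}<3\cdot10^6$.

\begin{lem}\label{lemtwo}
We have $p_1p_2\le n/54$. In particular, $\Omega\ge2$.
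\end{lem}

\begin{proof}
Put $E(w)=(n-5w^2)/27$. By Lemma \ref{lembad}, $h=\sum_wr_2(E(w))$, where $|w|<\sqrt{n/5}$ runs over one class modulo 54. Each $E(w)$ is even.

We claim that the $w$ with $r_2(E(w))>0$ lie in at most 18 classes modulo 64. For such $w$, the odd part of $E(w)$ is 1 modulo 4. If $n$ is even, this determines $w$ modulo 4. If $n\equiv1\Mod8$, it determines $\pm w$ modulo 8. If $n\equiv5\Mod8$, write $n=5s^2$ and $\pm w=s+2^ez$ in $\z_2$, with $e\ge2$ and $z$ odd. The condition then determines $z$ modulo 4 for each $e$, which leaves at most $2(4+2+1+2)=18$ classes. This proves the claim.

A prime $p\equiv1\Mod4$ dividing $E(w)$ is not 5 and is not inert. If it divides $n$, then $p\,\|\,E(w)$. Suppose $p_1p_2>n/54$. Then $E(w)$ has at most one prime factor congruent to 1 modulo 4, and $r_2(E(w))\le8$. Hence
$$
h\le8\cdot18\left(\frac{2\sqrt{n/5}}{27\cdot64}+1\right)<0.0746\sqrt n+144.
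$$
This is less than $h_0$ for $2\cdot10^6<n\le10^{11}$, and less than $0.076\sqrt n$ for $n\ge10^{11}$, contrary to Lemma \ref{lemh}(i).
\end{proof}

\begin{prop}\label{propmain}
Let $a$ be admissible, and put $u=a/\sqrt n$ and $Z=a/(2^\Omega\nu(a))$. For each column of Table \ref{tableAB}, we have
\begin{equation}\label{eqmain1}
Z\,(1-e^{-\tau/(97u)})\le\frac{\tau\sqrt n}{24h^2}\left((A+2^{-\Omega})h-Bh_0\right).
\end{equation}
If $B>0$, then
\begin{equation}\label{eqmain2}
Z\,(1-e^{-\tau/(97u)})\le\frac{\tau(A+2^{-\Omega})^2}{61.4B}\,n^{1/16}.
\end{equation}
\end{prop}

\begin{proof}
Divide $X$ into cells according to the $a$-direction and the residue of $(x,y)$ modulo 5. Since $3(x^2+y^2)\equiv n\not\equiv0\Mod5$, there are at most $4\nu(a)$ cells. Distinct vectors in a cell satisfy $t(v,v')=5am$ for some $m\ge1$. Put $\kappa=135\sqrt{20}/(2\pi)$, so that $96<\kappa<97$, and let $c=\tau/(\kappa u)$. For such a pair,
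$$
H(v,v'):=e^{-cQ(v-v')/(4n)}=e^{-2\pi\tau m/\sqrt\Delta}.
$$
On the sphere $Q=n$, the kernel $H$ has nonnegative Legendre coefficients, and its mean value is $(1-e^{-c})/c$. So its sum over all ordered pairs in a cell $Y$ is at least $|Y|^2(1-e^{-c})/c$. Summing over the cells, and using Cauchy's inequality and Lemma \ref{lempairs}, we get
$$
\frac{h^2}{4\nu(a)}\cdot\frac{1-e^{-c}}c\le h+2^{\Omega+2}\theta(\tau)
$$
for one of the two choices of $\mathcal C$. Now \eqref{eqmain1} follows from Lemma \ref{lemh}(ii). The inequality $\alpha h-Bh_0\le\alpha^2h^2/(4Bh_0)$ gives \eqref{eqmain2}.
\end{proof}

We are ready to derive the contradiction. We take $a=p_1\cdots p_k$, where $k$ is chosen according to the five batches in Table \ref{tablebatch}. The bounds for $u$ come from Lemma \ref{lemtwo} in Batch 1 and from $p_1^3\le n$ in Batch 2. In Batches 3, 4 and 5, they come from Lemma \ref{lemdir}(iii) and the inequalities $a^2p_\Omega\le n$, $a^2p_{\Omega-1}p_\Omega\le n$ and $a^2\le n$, respectively.

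\begin{table}[ht]
\caption{Batches and the choice of $k$}\label{tablebatch}
\begin{tabular}{|c|l|c|c|}
\hline
Batch&Condition&$k$&$u\le$\\
\hline
1&$\Omega=2$&1&0.137\\
2&$\Omega=3$&1&0.09\\
3&$\Omega\ge5$ odd&$(\Omega-1)/2$&0.165\\
4&$\Omega\ge4$ even, $n<10^{11}$&$\Omega/2-1$&0.031\\
5&$\Omega\ge4$ even, $n\ge10^{11}$&$\Omega/2$&1\\
\hline
\end{tabular}
\end{table}

First, assume that $u<u_0:=4\cdot10^{-5}$. Since $a\ge13$, we have $n>10^{11}$, so $\Omega\le2k+1$. By \eqref{eqT}, $Z\ge6.16^k/2^{2k+1}\ge0.77$. For $\tau=1/16$, the left side of \eqref{eqmain1} exceeds $0.76$. By Lemma \ref{lemh}(i), the right side is at most $20.5/(384\cdot0.076)<0.71$. This is absurd.

Second, assume that $p_k>3\cdot10^6$. In Batches 2--5 we have $p_k^3\le n$, so we are in Batch 1, and $n>10^{11}$. By \eqref{eqT}, $Z\ge6.5$. For $\tau=16$, the left side of \eqref{eqmain2} exceeds $4.5$, while the right side is less than $0.28\cdot15.7<4.4$. This is absurd.

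Last, assume that $u\ge u_0$ and $p_k\le3\cdot10^6$. We use the middle bound of \eqref{eqT}, together with $\nu(37^e)\le6\cdot5^{e-1}$, to get $a/\nu(a)\ge0.98\cdot4^ka^{1/8}$. Since $a^{1/8}=u^{1/8}n^{1/16}$, the power of $n$ cancels in \eqref{eqmain2}, and
\begin{equation}\label{eqlast}
0.98\cdot2^{2k-\Omega}\,u^{1/8}(1-e^{-\tau/(97u)})\le\frac{\tau(A+2^{-\Omega})^2}{61.4B}.
\end{equation}
The logarithm of the left side is concave in $\log u$, so its minimum on an interval occurs at an endpoint. Evaluating at the endpoints gives Table \ref{tablelast}, whose last row uses $B=0.312$. In every row, \eqref{eqlast} is false.

\begin{table}[ht]
\caption{The two sides of \eqref{eqlast}}\label{tablelast}
\begin{tabular}{|c|c|c|c|c|}
\hline
Batch&Range of $u$&$\tau$&Left side $\ge$&Right side $\le$\\
\hline
1&$[u_0,0.031]$&4&0.276&0.144\\
&$[0.031,0.137]$&16&0.534&0.404\\
\hline
2&$[u_0,0.031]$&4&0.138&0.121\\
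&$[0.031,0.09]$&16&0.304&0.248\\
\hline
3&$[u_0,0.031]$&4&0.138&0.106\\
&$[0.031,0.165]$&16&0.247&0.156\\
\hline
4&$[u_0,0.003]$&$1/4$&0.068&0.065\\
&$[0.003,0.031]$&4&0.116&0.111\\
\hline
5&$[u_0,0.031]$&4&0.276&0.111\\
&$[0.031,1]$&16&0.148&0.128\\
\hline
\end{tabular}
\end{table}

In summary, the integer $n$ fixed in Section 2 does not exist, and Lemma \ref{lemred} applies. The locally represented integers can be read off from $M_3\simeq\langle5,3,3\rangle$ and the proof of that lemma. Hence we have

\begin{thm}\label{thmmain}
The ternary quadratic forms
$$
2x^2+5y^2+11z^2+2yz+2xz+xy\quad\text{and}\quad5x^2+8y^2+11z^2-4yz+xz+2xy
$$
are regular. The first represents exactly the positive integers not of the form $9^k(3m+1)$ or $9m+3$, with $k,m\ge0$. The second represents exactly those among them which are not congruent to $2$ modulo $4$.
\end{thm}

\begin{thebibliography}{99}
\bibitem{D} L.E. Dickson, {\em Ternary quadratic forms and congruences}, Ann. of Math. \textbf{28} (1927), 333--341.
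\bibitem{DSP} W. Duke and R. Schulze-Pillot, {\em Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. \textbf{99} (1990), 49--57.
\bibitem{EMV} J.S. Ellenberg, Ph. Michel and A. Venkatesh, {\em Linnik's ergodic method and the distribution of integer points on spheres}, arXiv:1001.0897.
\bibitem{G} P.X. Gallagher, {\em A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.
\bibitem{JKS} W.C. Jagy, I. Kaplansky and A. Schiemann, {\em There are 913 regular ternary forms}, Mathematika \textbf{44} (1997), 332--341.
\bibitem{JP} B.W. Jones and G. Pall, {\em Regular and semi-regular positive ternary quadratic forms}, Acta Math. \textbf{70} (1939), 165--191.
\bibitem{K} M. Kim, {\em A classification of regular diagonal quadratic forms}, arXiv preprint, April 2022.
\bibitem{Ki} Y. Kitaoka, {\em Arithmetic of quadratic forms}, Cambridge University Press, 1993.
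\bibitem{La} S. Lang, {\em Algebraic number theory}, 2nd ed., Springer, 1994.
\bibitem{LO} R.J. Lemke Oliver, {\em Representation by ternary quadratic forms}, Bull. London Math. Soc. \textbf{46} (2014), 1237--1247.
\bibitem{Li} Yu.V. Linnik, {\em Ergodic properties of algebraic fields}, Springer, 1968.
\bibitem{Od} A.M. Odlyzko, {\em Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results}, S\'em. Th\'eor. Nombres Bordeaux \textbf{2} (1990), 119--141.
\bibitem{Oh} B.-K. Oh, {\em Regular positive ternary quadratic forms}, Acta Arith. \textbf{147} (2011), 233--243.
\bibitem{OM} O.T. O'Meara, {\em Introduction to quadratic forms}, Springer, 1963.
\bibitem{OS} K. Ono and K. Soundararajan, {\em Ramanujan's ternary quadratic form}, Invent. Math. \textbf{130} (1997), 415--454.
\bibitem{OAI} OpenAI, {\em The quasi-Riemann hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$}, preprint, September 30, 2026, github.com/openai/math.
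\bibitem{V} J. Voight, {\em Quaternion algebras}, Springer, 2021.
\bibitem{W} G.L. Watson, {\em Some problems in the theory of numbers}, Ph.D. thesis, University of London, 1953.
\end{thebibliography}
\end{document}
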